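\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{The growth of the Erd\H os sum for separated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of real numbers is {\it separated} if every integer multiple of one member is at distance at least 1 from every other member. Separated sets of integers are the primitive sets, and for these the sum of $1/(a\log a)$ is largest for the primes. In 1948 Erd\H os asked about this sum for separated sets of reals. We show that for a separated subset of $[2,x]$ it can be as large as a constant times $\log\log\log x$, and that one infinite separated set comes within lower order factors of this rate for all large $x$. The sum can diverge even when the separation tends to infinity.
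\end{abstract}

\maketitle

\section{Introduction}

A set of integers greater than 1 is {\bf primitive} when none of its members is a multiple of another. Besicovitch \cite{bes} found primitive sets of positive upper density. Nevertheless, Erd\H os \cite{erdos35} showed in 1935 that the sum
$$
f(A):=\sum_{a\in A}\frac1{a\log a}
$$
is bounded by an absolute constant for primitive $A$. Lichtman and Pomerance \cite{LP} obtained
\begin{equation}\label{eq:LP}
f(A)<e^\gamma<2,
\end{equation}
and Lichtman \cite{licht} then proved the conjecture of Erd\H os that the primes give the maximum. Recently Alexeev et al.\ \cite{ABL} gave a new proof, and showed that $f(A)\le1+O(1/\log x)$ for primitive $A\subset[x,\infty)$.

Erd\H os also wished to know how much of this depends on working with integers. Say a set $A$ of real numbers in $[2,\infty)$ is {\bf separated} if
$$
|n\alpha-\beta|\ge1\quad\text{for all distinct }\alpha,\beta\in A\text{ and all integers }n\ge1.
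$$
In 1948 he asked \cite{erdos48} whether a separated set must have logarithmic density 0, and whether it must have $f(A)<\infty$. He returned to these questions many times and eventually offered \$500 for a solution; see \cite{KLL} for the history, and \cite[Problem 143]{bloom}.

Haight \cite{haight} proved that a separated set has density 0 if all ratios of distinct members are irrational. In 2025, Koukoulopoulos, Lamzouri, and Lichtman \cite{KLL} showed that every separated set has logarithmic density 0. By partial summation this gives
\begin{equation}\label{eq:KLL}
f(A\cap[2,x])=o(\log\log x).
\end{equation}
They expressed some hope that their method would give $f(A)<\infty$, at least for rationals with squarefree numerators. The convergence question is listed as open in \cite{ABL}.

We are concerned here with how fast the Erd\H os sum of a separated set can grow. Write $\log_k$ for the $k$-fold iterated logarithm. We prove four theorems.

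\begin{theorem}\label{thm:finite}
There is a positive constant $c$ such that for every large $x$ there is a separated set $A\subset[2,x]$ with
$$
f(A)\ge c\log_3x.
$$
Its members may be taken to be rationals with squarefree numerators.
\end{theorem}

In Theorem \ref{thm:finite} the set depends on $x$. One infinite set can do almost as well at every scale.

\begin{theorem}\label{thm:infinite}
There is a separated set $A$ of rational numbers such that, for all large $x$,
$$
f(A\cap[2,x])\gg\frac{\log_3x}{\log_4x\,\log_5x}.
$$
There is also one whose members have squarefree numerators, with the right side replaced by $\log_3x/(\log_4x)^2$. In both cases the numerator of $\alpha\in A$ is at most $\exp((\log\alpha)^{1+o(1)})$ as $\alpha\to\infty$.
\end{theorem}

In particular $f(A)$ need not converge, even for squarefree numerators. Nor does it help to ask for a separation that tends to infinity.

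\begin{theorem}\label{thm:wide}
There is a separated set $A$ with $f(A)=\infty$ such that
$$
|n\alpha-\beta|\gg\frac{\log_3\alpha}{\log_4\alpha\,\log_5\alpha}
$$
for all distinct $\alpha,\beta\in A$ and all integers $n\ge1$.
\end{theorem}

Our sets are unions of dilated primitive sets. Applying \eqref{eq:LP} to each dilate ignores every interaction between different dilates. It turns out that this may lose only a constant factor.

\begin{theorem}\label{thm:lattices}
For $m\ge2$, let $F(m)$ be the supremum of $f(A)$ over all separated sets $A\subset\lambda_1\Z\cup\dots\cup\lambda_m\Z$ and all real numbers $\lambda_j\ge j$. Then $F(m)\asymp\log m$.
\end{theorem}

We have not been able to prove an upper bound for general separated sets that matches Theorem \ref{thm:finite}, and the gap between it and \eqref{eq:KLL} is large. We conjecture that the supremum of $f(A)$ over separated $A\subset[2,x]$ is $(\log_3x)^{1+o(1)}$. In Section \ref{sec:limit} we show that $\log_3x$ is the exact limit of our method.

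Some ingredients of the proofs are familiar. Building a set in successive windows, while deleting the numbers spoiled by earlier windows, goes back to Besicovitch \cite{bes}. Integers with a fixed number of prime factors are used in \cite[Theorem 1.5]{LP} to produce primitive sets of large numbers with $f\gg1$. That fractions with small denominators conflict only through exact divisibility is used in \cite{KLL}, and that incommensurable dilates behave independently is the basis of \cite{haight}. We combine the last two facts by making a family of dilates behave in the first way up to a chosen height, and in the second way beyond it. The growth rate comes from arranging that many dilates of one family impose the same condition on later members of the set.

Throughout, $p$ is a prime, $p_n$ is the $n$th prime, and $\omega(n)$ counts the distinct prime factors of $n$. We write $\varphi$ for Euler's function and $\|y\|$ for the distance from $y$ to the nearest integer. All implied constants are absolute. We put
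$$
X_g=\exp(\exp(g^3)),
$$
so that $\log_3X_g=3\log g$.

\section{Drifting lattices}

In this section we prove the proposition on which all four theorems rest.

A {\bf pattern} consists of positive integers $L,t$, a number $N\ge1$, and a nonempty set $Q$ of integers in $(N/2,N]$, such that
\begin{equation}\label{eq:pattern}
\lcm(q,r)\le\frac{L}{2t}\quad\text{for all }q,r\in Q.
\end{equation}
The points $Lb/q$ with $q\in Q$ and $\gcd(b,q)=1$ are then at least $2t$ apart. Their density is the {\bf weight} of the pattern,
$$
w=\frac1L\sum_{q\in Q}\varphi(q).
$$
For a real number $y$, let $\nu(y)$ be the number of distinct residues modulo 1 among the numbers $qy/L$ with $q\in Q$. Thus $1\le\nu(y)\le\#Q$. When patterns are indexed by $g$, we attach the subscript $g$ to all of these symbols.

\begin{proposition}\label{prop:main}
There is a constant $g_0$ with the following property. Let $\G$ be a finite or infinite set of integers $\ge g_0$. For each $g\in\G$, suppose we are given a pattern with $L_g\le g$, and a prime $P_g\in(X_{g+1},4X_{g+1}]$ that divides no $L_h$ with $h\in\G$. Assume that
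\begin{equation}\label{eq:cost}
\sum_{\substack{g\in\G\\ g<h}}\nu_g\Big(\frac{L_h}{r}\Big)\frac{t_gN_g}{L_g}\le\frac1{100}\quad\text{for all }h\in\G,\ r\in Q_h,
\end{equation}
and put
$$
\lambda_{g,q}=\frac{L_g}{q+1/P_g}\qquad(g\in\G,\ q\in Q_g).
$$
Then there are sets $A_g\subset(X_g,X_{g+1})$ for $g\in\G$, with union $A$, such that
\begin{enumerate}
\item[(i)] $|n\alpha-\beta|\ge t_g$ whenever $\alpha\in A_g$, $\beta\in A\setminus\{\alpha\}$, and $n\ge1$;
\item[(ii)] $f(A_g)\gg w_g\,\varphi(L_g)/L_g$;
\item[(iii)] each member of $A_g$ has the form $\lambda_{g,q}b$, where $q\in Q_g$ and $b\le X_{g+1}^{1/2}$ is a squarefree integer coprime to $L_g$.
\end{enumerate}
\end{proposition}

Well below height $P_g$ the lattice $\lambda_{g,q}\Z$ is very close to $(L_g/q)\Z$, and this keeps $A_g$ separated. Above that height it drifts away, so the same pattern may be used again. Since the reciprocals $1/\lambda_{g,q}$ are all shifted by the same amount, a later lattice $y\Z$ sees only $\nu_g(y)$ different obstacles in the $g$th pattern. This may be far fewer than $\#Q_g$.

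We first choose the integers to be dilated. Fix $h\in\G$ and $r\in Q_h$, and put $y=L_h/r$. For $g\in\G$ with $g<h$, say an integer $b$ is {\bf blocked by} $g$ if
\begin{equation}\label{eq:blocked}
\Big\|\frac{by}{\lambda_{g,q}}\Big\|<\frac{4t_gN_g}{L_g}\quad\text{for some }q\in Q_g.
\end{equation}

\begin{lemma}\label{lem:B}
Under the hypotheses of Proposition \ref{prop:main}, there is a primitive set $B_{h,r}\subset(X_h^2,X_{h+1}^{1/2}]$ of squarefree integers coprime to $rL_h$, none of them blocked by any $g<h$, with
$$
f(B_{h,r})\gg\frac{\varphi(rL_h)}{rL_h}.
$$
\end{lemma}

\begin{proof}
Let $M=rL_h$ and $\delta=\varphi(M)/M$. By \eqref{eq:pattern} we have $M\le h^2$, so $\delta\gg1/\log h$. Let $Y$ be a power of 2 with
\begin{equation}\label{eq:Y}
X_h^2\le Y,\qquad 2Y\le X_{h+1}^{1/2}.
\end{equation}
The interval $(Y,2Y]$ contains $\delta Y+O(M)$ integers coprime to $M$. We discard three kinds of these. Below, $o(1)$ refers to $h\to\infty$ and is uniform in all other data.

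First we discard the blocked integers. Fix $g<h$ in $\G$ and let $D=ML_g$. Consider a residue class $b=b_0+Ds$, with $s\in\Z$. Since $Dy/L_g=L_h^2$, we have
$$
\frac{by}{\lambda_{g,q}}=\frac{by}{L_g}\Big(q+\frac1{P_g}\Big)
\equiv b_0\frac{qy}{L_g}+\frac{b_0y}{L_gP_g}+\frac{sL_h^2}{P_g}\pmod 1.
$$
As $q$ varies, the first term on the right takes at most $\nu_g(y)$ values modulo 1. The second term is fixed. As $s$ runs over $P_g$ consecutive integers, the third term runs once over the multiples of $1/P_g$ modulo 1, because $P_g\nmid L_h$. An arc of length $8t_gN_g/L_g$ contains at most
$$
\frac{8t_gN_gP_g}{L_g}+1\le\frac{9t_gN_gP_g}{L_g}
$$
of these multiples.

There are $\delta D$ classes $b_0$ modulo $D$ that are coprime to $M$. So among any $DP_g$ consecutive integers, the number that are coprime to $M$ and blocked by $g$ is at most
$$
9\delta\,\nu_g(y)\frac{t_gN_g}{L_g}\cdot DP_g.
$$
Now $DP_g\le4h^3X_h=o(Y)$. Summing over $g$ and using \eqref{eq:cost}, we discard at most $(0.09+o(1))\delta Y$ integers in this step.

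Next we discard the integers that are not squarefree. For a prime $p\le Y^{1/3}$ with $p\nmid M$, there are $\delta Y/p^2+O(M)$ integers in $(Y,2Y]$ that are coprime to $M$ and divisible by $p^2$. The primes $p>Y^{1/3}$ account for $O(Y^{2/3})$ integers in all. Since $\sum_p1/p^2<0.46$, we discard at most $(0.46+o(1))\delta Y$ integers.

Finally we discard those $b$ with $|\omega(b)-\log_2(2Y)|>h^2$. By Tur\'an \cite{turan},
$$
\sum_{b\le z}\big(\omega(b)-\log_2z\big)^2\ll z\log_2z\qquad(z\ge3).
$$
Since $h^3\le\log_2(2Y)\le(h+1)^3$, we discard $O(Y/h)=o(\delta Y)$ integers.

Thus, if $g_0$ is large enough, at least $\delta Y/3$ integers in $(Y,2Y]$ remain. Let $S$ be the set of remaining integers, for all $Y$ as in \eqref{eq:Y}. Then
$$
f(S)\gg\delta\sum_Y\frac1{\log(2Y)}\gg\delta\big((h+1)^3-h^3-O(1)\big)\gg\delta h^2.
$$
On $S$ the function $\omega$ takes values in $[h^3-h^2,(h+1)^3+h^2]$, an interval of length $O(h^2)$. Hence for some $k$ the set $B_{h,r}=\{b\in S:\omega(b)=k\}$ has $f(B_{h,r})\gg\delta$. A set of squarefree integers with $k$ prime factors each is primitive, so the lemma follows.
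\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let
$$
A_g=\bigcup_{q\in Q_g}\lambda_{g,q}B_{g,q}.
$$
Then (iii) holds. By \eqref{eq:pattern} we have $1\le\lambda_{g,q}\le g$ and $t_g\le g$. In particular,
\begin{equation}\label{eq:range}
A_g\subset(X_g^2,\ gX_{g+1}^{1/2}]\subset(X_g,X_{g+1}).
\end{equation}
For a positive integer $k$ we have $L_gk/q=\lambda_{g,q}k\,(1+1/(qP_g))$. Since $P_g>X_{g+1}$, it follows that
\begin{equation}\label{eq:close}
0<\frac{L_gk}q-\lambda_{g,q}k<\frac12\quad\text{whenever }\lambda_{g,q}k\le2gX_{g+1}^{1/2}.
\end{equation}

To prove (i), let $\alpha=\lambda_{g,q}a$ and $\beta=\lambda_{h,r}b$, where $a\in B_{g,q}$ and $b\in B_{h,r}$, and suppose that $|n\alpha-\beta|<t_g$. We show that $(g,q,a)=(h,r,b)$.

If $h<g$, then \eqref{eq:range} gives $n\alpha-\beta>X_g^2-X_g>t_g$, a contradiction.

If $h>g$, put $y=L_h/r$. By \eqref{eq:close} we have $|\beta-by|<1/2$, and so $|na\lambda_{g,q}-by|<2t_g$. Therefore
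$$
\Big\|\frac{by}{\lambda_{g,q}}\Big\|<\frac{2t_g}{\lambda_{g,q}}\le\frac{4t_gN_g}{L_g}.
$$
So $b$ is blocked by $g$, contrary to Lemma \ref{lem:B}.

Thus $h=g$. Since $n\alpha<\beta+t_g\le2gX_{g+1}^{1/2}$, we may apply \eqref{eq:close} to both $n\alpha$ and $\beta$, getting
$$
L_g\Big|\frac{na}q-\frac br\Big|<t_g+1\le\frac{L_g}{\lcm(q,r)}.
$$
The left side is an integer multiple of the right side, so $na/q=b/r$. As $\gcd(b,r)=1$, we get $r\mid q$. Both $q$ and $r$ lie in $(N_g/2,N_g]$, so $q=r$. Then $b=na$, and the primitivity of $B_{g,q}$ gives $a=b$. This proves (i).

The case $n=1$ also shows that the union defining $A_g$ is disjoint. For $b\in B_{g,q}$ we have $\log(\lambda_{g,q}b)\le2\log b$, and $1/\lambda_{g,q}>q/L_g$. Hence
$$
f(A_g)\gg\sum_{q\in Q_g}\frac q{L_g}\cdot\frac{\varphi(qL_g)}{qL_g}
\ge\frac{\varphi(L_g)}{L_g}\sum_{q\in Q_g}\frac{\varphi(q)}{L_g},
$$
which is (ii).
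\end{proof}

\begin{remark}\label{rmk:height}
A member $\alpha$ of $A_g$ equals $L_gP_gb/(qP_g+1)$, with $b$ as in (iii). The prime $P_g$ exceeds both $L_g$ and $b$. So if $L_g$ is squarefree, then so is the numerator of $\alpha$. In any case the numerator is at most $X_{g+1}^2$, while $\alpha>X_g$. Since $\log X_{g+1}=(\log X_g)^{1+O(1/g)}$, the numerator is at most $\exp((\log\alpha)^{1+o(1)})$.
\end{remark}

\section{Farey patterns}

In this section we prove Theorems \ref{thm:finite} and \ref{thm:lattices}. We use all denominators in a dyadic interval, and let the interval shrink as we go.

\subsection{Proof of Theorem \ref{thm:finite}}

Let $J$ be a large integer and let $L$ be a prime with
$$
2^8\cdot4^J<L\le2^9\cdot4^J.
$$
For $0\le i<J$, {\bf stage} $i$ consists of $4^i$ copies of the pattern with this $L$, with $t=1$, $N=2^{J-i}$, and with $Q$ the set of all integers in $(N/2,N]$. Condition \eqref{eq:pattern} holds, since $\lcm(q,r)\le4^J$.

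There are fewer than $L$ patterns in all. Index them by $g=L,L+1,\dots$, in increasing order of stage. Then $L\le g<2L$. Let $P_g$ be any prime in $(X_{g+1},4X_{g+1}]$.

We check \eqref{eq:cost}. Let $h$ belong to stage $i$ and let $r\in Q_h$. For every $g$, the number $\nu_g(L/r)$ counts residues of fractions $q/r$ modulo 1. So it is at most $r\le2^{J-i}$, however large $Q_g$ may be. The sum in \eqref{eq:cost} is therefore at most
$$
\sum_{j\le i}4^j\cdot2^{J-i}\cdot\frac{2^{J-j}}L=\frac{4^J}L\sum_{j\le i}2^{j-i}<\frac1{128}.
$$
Thus Proposition \ref{prop:main} gives a separated set $A\subset[2,X_{2L}]$. By Remark \ref{rmk:height}, its members have squarefree numerators.

Since $\sum_{N/2<q\le N}\varphi(q)\gg N^2$, each pattern in stage $i$ has weight $\gg4^{J-i}/L\gg4^{-i}$. Also $\varphi(L)/L\ge1/2$. So each stage contributes $\gg1$ to $f(A)$, and
\begin{equation}\label{eq:J}
f(A)\gg J.
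\end{equation}
Given a large $x$, take the largest $J$ with $X_{2^{10}4^J}\le x$. Then $A\subset[2,x]$ and $J\gg\log_3x$. This proves the theorem.

\subsection{Proof of Theorem \ref{thm:lattices}}

Let $A$ be separated and let $\lambda\ge1$. Then $A\cap\lambda\Z=\lambda B$, where $B$ is primitive or $B=\{1\}$. In the first case $f(\lambda B)\le f(B)/\lambda<2/\lambda$ by \eqref{eq:LP}. In the second case $\lambda\ge2$, and $f(\lambda B)\le1/(\lambda\log2)<2/\lambda$. Hence
$$
F(m)\le\sum_{j\le m}\frac2j\ll\log m.
$$

For the lower bound we may assume that $m$ is large, since the primes show that $F(m)>1$. Take the largest $J$ with $4^J\le m$, and the set $A$ just constructed. It is covered by the lattices $\lambda_{g,q}\Z$. The number of these in the stages up to $i$ is
$$
\sum_{j\le i}4^j\cdot2^{J-j-1}<2^{J+i},
$$
while in stage $i$ we have $\lambda_{g,q}>L/2^{J-i+1}>2^{J+i}$. So if we list the numbers $\lambda_{g,q}$ in order of stage, the $j$th is at least $j$. There are at most $m$ of them, and we extend the list to length $m$ by putting $\lambda_j=j$. Now \eqref{eq:J} gives $F(m)\gg\log m$.

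\section{Divisor patterns}

In this section we prove Theorems \ref{thm:infinite} and \ref{thm:wide}. The construction above must stop when the denominators reach 1. To continue forever, we choose the denominators among the divisors of $L$, so that a later stage sees only one obstacle in each pattern of an earlier stage.

Let $\T=\{p_{j^2}:j\ge1\}$. Then
\begin{equation}\label{eq:thin}
\sum_{p\in\T}\frac1p<\infty,\qquad\log p_{j^2}\ll\log(2j).
\end{equation}
Let $i_0$ be a large constant, and for $i\ge i_0$ put $\ell_i=\lceil5\log i\rceil$. Let $S_i$ be a product of $\ell_i$ distinct primes from $\T$, chosen for all $i$ in one of the following two ways.
\begin{enumerate}
\item[(a)] Take the least $\ell_i$ primes in $\T$. Then $\log S_i\ll\log i\,\log_2i$.
\item[(b)] Take the least $\ell_i$ primes in $\T$ that divide no earlier $S_j$. Then $\log S_i\ll(\log i)^2$.
\end{enumerate}
The number $S_i$ has $2^{\ell_i}\ge i^3$ divisors, and they lie in $O((\log i)^2)$ intervals of the form $(2^{k-1},2^k]$. So, for $i_0$ large, there is a number $K_i\ge1$ such that the set $R_i$ of divisors of $S_i$ in $(K_i/2,K_i]$ satisfies
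\begin{equation}\label{eq:R}
i^2\le\#R_i\le\frac{2S_i}{K_i}.
\end{equation}
The upper bound holds because the numbers $S_i/q$, for $q\in R_i$, are distinct positive integers below $2S_i/K_i$.

Fix a large prime $M_{i_0-1}\notin\T$ exceeding both $g_0$ and $400i_0$, and let
$$
M_i=M_{i-1}S_i\qquad(i\ge i_0).
$$
Then $M_i\ge2M_{i-1}$, and so $M_{i-1}\ge400i$ for all $i\ge i_0$. In case (b), each $M_i$ is squarefree.

\begin{lemma}\label{lem:stages}
For each $i\ge i_0$ let $\tau_i$ be an integer with $1\le\tau_i\le i$. There are sets $E_i\subset(X_{M_i},X_{2M_i})$ such that $f(E_i)\gg1/\tau_i$, and such that $|n\alpha-\beta|\ge\tau_i$ whenever $\alpha\in E_i$, $\beta\in\bigcup_jE_j$, $\beta\ne\alpha$, and $n\ge1$. Their members are rationals whose numerators are bounded as in Remark \ref{rmk:height}, and are squarefree in case (b).
\end{lemma}

\begin{proof}
Let stage $i$ consist of
$$
n_i=\Big\lfloor\frac{M_i}{200\,\tau_iK_i\,\#R_i}\Big\rfloor
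$$
copies of the pattern with $L=M_i$, $t=\tau_i$, $N=K_i$, and $Q=R_i$. Condition \eqref{eq:pattern} holds, since $\lcm(q,r)\le S_i=M_i/M_{i-1}$. By \eqref{eq:R}, the number inside the floor is at least $M_{i-1}/(400i)\ge1$. Thus $1\le n_i\le M_i$.

Index the patterns of stage $i$ by the integers $g$ in $[M_i,M_i+n_i)$. These ranges are disjoint, and $L_g\le g$. By Bertrand's postulate the interval $(X_{g+1},4X_{g+1}]$ contains two consecutive primes, and at most one of them is in $\T$. Let $P_g$ be one that is not. Since also $P_g>M_{i_0-1}$, it divides none of the numbers $M_j$.

We check \eqref{eq:cost}. Let $h$ belong to stage $i$ and let $r\in R_i$. For $g$ in the same stage we use the trivial bound $\nu_g\le\#R_i$. These terms contribute at most
$$
n_i\cdot\#R_i\cdot\frac{\tau_iK_i}{M_i}\le\frac1{200}.
$$
If $g$ belongs to a stage $j<i$, then $L_h/r=M_{i-1}(S_i/r)$ is a multiple of $M_j=L_g$, so $\nu_g(L_h/r)=1$. By \eqref{eq:R}, the earlier stages contribute at most
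$$
\sum_{i_0\le j<i}n_j\frac{\tau_jK_j}{M_j}\le\frac1{200}\sum_{j\ge i_0}\frac1{j^2}\le\frac1{200}.
$$

Thus Proposition \ref{prop:main} applies. Let $E_i$ be the union of the sets $A_g$ with $g$ in stage $i$. By \eqref{eq:thin}, we have $\varphi(M_i)\gg M_i$, and $\varphi(q)\gg q\gg K_i$ for $q\in R_i$. Hence
$$
f(E_i)\gg n_i\,\frac{K_i\,\#R_i}{M_i}\gg\frac1{\tau_i}.
$$
The other assertions follow from part (i) of the proposition and Remark \ref{rmk:height}.
\end{proof}

We need to compare $i$ with the size of the members of $E_i$. Suppose that $x$ is large and $x\le X_{2M_{i+1}}$. In case (a) we have
$$
\log_3x\le3\log(2M_{i+1})\ll i\log i\,\log_2i.
$$
If $i\le\log_3x$, we may bound $\log i\,\log_2i$ by $\log_4x\,\log_5x$, obtaining
\begin{equation}\label{eq:invert}
i\gg\frac{\log_3x}{\log_4x\,\log_5x}.
\end{equation}
If $i>\log_3x$, this is trivial. In case (b) the same argument gives $i\gg\log_3x/(\log_4x)^2$.

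\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Apply Lemma \ref{lem:stages} with every $\tau_i=1$, and let $A=\bigcup_iE_i$. This set is separated. For large $x$, let $i$ be the largest index with $X_{2M_i}\le x$. Then
$$
f(A\cap[2,x])\ge\sum_{i_0\le j\le i}f(E_j)\gg i.
$$
The first assertion follows from case (a) and \eqref{eq:invert}, and the second from case (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wide}]
Apply Lemma \ref{lem:stages} in case (a) with $\tau_i=i$, and let $A=\bigcup_iE_i$. Since $\sum1/i$ diverges, $f(A)=\infty$. If $\alpha\in E_i$ and $\beta\in A\setminus\{\alpha\}$, then $|n\alpha-\beta|\ge i$ for all $n\ge1$. It remains to use \eqref{eq:invert} with $x=\alpha$.
\end{proof}

\section{The limit of the method}\label{sec:limit}

One might hope to improve Theorem \ref{thm:finite} by a better choice of patterns in Proposition \ref{prop:main}. We close by showing that this cannot be done.

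\begin{proposition}\label{prop:limit}
For any system of patterns satisfying \eqref{eq:cost}, and any $G\ge2$, we have
$$
\sum_{\substack{g\in\G\\g\le G}}w_g\ll\log G.
$$
\end{proposition}

\begin{proof}
Fix $g<h$ in $\G$, and let $k=\#Q_g$. Choose $r\in Q_h$ at random, with probability $\varphi(r)/(L_hw_h)$. Let $C(r)$ be the number of ordered pairs of distinct $q,q'\in Q_g$ with
\begin{equation}\label{eq:collide}
\frac{(q-q')L_h}{rL_g}\in\Z.
\end{equation}
The sets $\{L_hb/r:\gcd(b,r)=1\}$ are disjoint for different $r$, and have densities $\varphi(r)/L_h$. If \eqref{eq:collide} holds, the set belonging to $r$ lies in $(L_g/|q-q'|)\Z$, which has density at most $N_g/L_g$. So for given $q\ne q'$ the probability of \eqref{eq:collide} is at most $N_g/(L_gw_h)$. Hence the mean of $C(r)$ is at most $k^2N_g/(L_gw_h)$.

By Cauchy--Schwarz, $\nu_g(L_h/r)\ge k^2/(k+C(r))$. By convexity, the mean of $\nu_g(L_h/r)N_g/L_g$ is then at least
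$$
\Big(\frac{L_g}{kN_g}+\frac1{w_h}\Big)^{-1}\ge\frac12\min\{w_g,w_h\},
$$
where we used $w_g\le kN_g/L_g$. Averaging \eqref{eq:cost} over $r$, we obtain
\begin{equation}\label{eq:weak}
\sum_{\substack{g\in\G\\g<h}}\min\{w_g,w_h\}\le\frac1{50}.
\end{equation}

Every weight is at most $1/2$, since the points of a pattern are at least 2 apart. For $0<\theta\le1/4$, consider the indices $g\le G$ with $\theta<w_g\le2\theta$. Taking $h$ in \eqref{eq:weak} to be the largest of them, we see that there are at most $1+1/(50\theta)$ such indices. Their total weight is thus $O(1)$. Summing over $O(\log G)$ dyadic values of $\theta$ accounts for all weights exceeding $1/G$. The remaining weights sum to at most 1.
\end{proof}

\begin{remark}
The set $A_g$ meets $[2,x]$ only if $g^3<\log_2x$. So the lower bound for $f(A\cap[2,x])$ furnished by Proposition \ref{prop:main} is always $O(\log_3x)$, and the patterns of Section 3 are optimal up to a constant factor. Our conjecture in the introduction is, in effect, that an inequality like \eqref{eq:weak} governs arbitrary separated sets.
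\end{remark}

\end{document}
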